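\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\satdeg}{\operatorname{sat.deg}}

\begin{document}

\title{Saturation bounds via Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

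This note gives a short proof of the theorem of Ein, H\`a and Lazarsfeld \cite{EHL} bounding the saturation degrees of the powers of an ideal that cuts out a smooth complex projective variety.

Let us first recall the setting. Let $S=\CC[x_0,\ldots,x_r]$ with $r\ge1$, and let
\[
J \ = \ (f_0,\ldots,f_p)\ \subseteq\ S
\]
be generated by forms of degrees $d_0\ge\ldots\ge d_p$. We put $d_i=0$ for $i>p$. The \emph{saturation} $J^{\sat}$ consists of the polynomials that some power of $(x_0,\ldots,x_r)$ multiplies into $J$, and $\satdeg(J)$ is the degree from which on $J$ and $J^{\sat}$ agree. When the $f_i$ have no common zero in $\PP^r$, a theorem of Macaulay gives $\satdeg(J)\le d_0+\ldots+d_r-r$. Examples of Caviglia, recalled in \cite{EHL}, rule out any such linear estimate for arbitrary ideals. The main result of \cite{EHL} is that smoothness of the zero scheme restores it.

\begin{theoremalpha}[Ein--H\`a--Lazarsfeld]\label{Main}
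Suppose that the subscheme $X\subseteq\PP^r$ defined by $J$ is non-singular. Then for every $a\ge1$,
\[
\satdeg(J^a)\ \le\ ad_0+d_1+\ldots+d_r-r .
\]
\end{theoremalpha}

\noindent Here $X$ may be empty, or have components of different dimensions. If $J$ is the full homogeneous ideal of $X$, the Theorem says that its ordinary and symbolic powers coincide from the stated degree on. Hoa, Nguyen and Trung \cite{HNT} have since shown that $\satdeg(J^a)$ is eventually constant or linear in $a$ for any $J$, with a slope that can be smaller than $d_0$.

The only earlier proof of Theorem \ref{Main} known to us is the original one. It starts from the surjection
\[
U \ = \ \bigoplus_{i=0}^p\OO_{\PP^r}(-d_i)\ \lra\ \II
\]
onto the ideal sheaf of $X$, and from the associated Buchsbaum--Eisenbud complex of Schur powers of $U$. To make this complex exact, one blows up $X$. One then computes the higher direct images of multiples of the exceptional divisor, and the Leray spectral sequence reduces the problem to a vanishing theorem for symmetric powers of the normal bundle $N$ of $X$.

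Our argument needs no Schur complexes, blow-up, direct images or spectral sequences. We keep the ordinary Koszul complex on $\PP^r$ and do not try to make it exact. Its homology sheaves are the exterior powers of the \emph{excess bundle}
\[
E\ =\ \ker\big(\,U|_X\lra \II/\II^2=N^*\,\big),
\]
and the following statement shows that they do no harm.

\begin{propositionalpha}\label{Vanishing}
If $X$ is non-singular and $t\ge d_0+\ldots+d_{r-1}-r$, then
\[
H^q\big(X,\Lambda^jE\otimes\OO_X(t)\big)\ =\ 0\qquad\text{for }\ q\ge j\ge1 .
\]
\end{propositionalpha}

\noindent The powers of $J$ are then obtained one at a time from the subcomplexes
\[
\ldots\lra\Lambda^2U\otimes\II^{a-2}\lra U\otimes\II^{a-1}\lra\II^a\lra0
\]
of the Koszul complex. The point is that these have no new homology: passing to the $a$-th subcomplex just deletes the $\Lambda^jE$ with $j<a$. Thus Proposition \ref{Vanishing} serves for every $a$, and the Theorem follows by induction.

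The one deep input is Nakano vanishing, and the idea of reaching it through the normal and Euler sequences is taken from the proof of \cite[Proposition E]{EHL}. (See \cite{SZ} and \cite{BBLSZ} for related vanishing theorems.) No result of \cite{EHL} is assumed. The other tools are classical, and we include their proofs. The subcomplexes above form Serre's filtration of the Koszul complex \cite[IV.A]{Serre}. Our use of them is modelled on Skoda complexes and on Mumford's theorem on regularity \cite[\S9.6, \S1.8]{PAG}. The description of Koszul homology by $E$ is familiar from excess intersection theory \cite[Chapter VI]{FL}. Exterior powers of resolutions appear in Weyman's paper \cite{Weyman}, and the technique of chasing through a non-exact complex comes from \cite{GLP}.

Section 1 computes the homology of the subcomplexes and proves Proposition \ref{Vanishing}. The induction is carried out in \S2.

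\section{Preliminaries}

We keep the notation of the Introduction, and assume from now on that $X$ is non-singular.

\subsection{Koszul complexes and powers of the ideal}

Set $\II^b=\OO_{\PP^r}$ for $b\le0$. The Koszul differential maps $\Lambda^jU$ into $\II\cdot\Lambda^{j-1}U$. So for each integer $a$ the sheaves
\[
K^a_j\ =\ \Lambda^jU\otimes\II^{a-j}\qquad(j\ge0)
\]
form a subcomplex $K^a=K^a(U)$ of the Koszul complex. It is the whole complex when $a\le0$.

\begin{lemma}\label{Homology}
The homology sheaf $\cH_j(K^a)$ is zero for $j<a$, and is isomorphic to $\Lambda^jE$ for $j\ge a$.
\end{lemma}

\begin{proof}
For $j\ge a$ the boundaries in $K^a_j=\Lambda^jU$ vanish along $X$, so restriction defines a map $\cH_j(K^a)\to\Lambda^jU|_X$. We show that it is an isomorphism onto $\Lambda^jE$, and that the remaining homology is zero. Both statements are local. Off $X$ they hold because the Koszul complex of a surjection onto $\OO_{\PP^r}$ is exact.

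We therefore work over the local ring $\OO$ of $\PP^r$ at a point of $X$, where $\II$ is minimally generated by a regular sequence $z_1,\ldots,z_e$. After a change of basis $U=U'\oplus U''$, where a basis of $U'$ maps to $z_1,\ldots,z_e$ and $U''$ maps to zero. Then $E=U''\otimes\OO/\II$, and
\[
K^a(U)\ =\ \bigoplus_j\ K^{a-j}(U')\otimes\Lambda^jU'' ,
\]
with the $j$-th summand shifted so as to begin in degree $j$. Hence it suffices to see that $K^b(U')$ resolves $\OO/\II$ for $b\le0$, and is exact for $b\ge1$.

For $b\le0$ this is the Koszul complex of a regular sequence. It follows that $K^1(U')=\ker\big(K^0(U')\to\OO/\II\big)$ is exact. For $b\ge1$, the quotient $K^b(U')/K^{b+1}(U')$ is the degree $b$ part of the Koszul complex of the variables in the polynomial ring
\[
\textstyle\bigoplus_k\II^k/\II^{k+1}\ =\ (\OO/\II)[Z_1,\ldots,Z_e],
\]
so it too is exact. Induction on $b$ completes the proof.
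\end{proof}

To extract information from these complexes we use the usual diagram chase.

\begin{lemma}\label{Chase}
Let $\ldots\to L_1\to L_0\to0$ be a bounded complex of sheaves with homology sheaves $\cH_j$, and let $q\ge0$. Suppose that
\[
H^{q+j}(\cH_j)=0\ \text{ for } j\ge0,\qquad H^{q+j}(L_{j+1})=0\ \text{ for } j\ge1 .
\]
Then $H^q(L_1)\to H^q(L_0)$ is surjective.
\end{lemma}

\begin{proof}
Let $\cB_j\subseteq\cZ_j\subseteq L_j$ be the boundaries and cycles, so that $\cB_j=L_{j+1}/\cZ_{j+1}$ and $\cH_j=\cZ_j/\cB_j$. If $H^{q+j+1}(\cZ_{j+1})=0$, then both maps in
\[
H^{q+j}(L_{j+1})\lra H^{q+j}(\cB_j)\lra H^{q+j}(\cZ_j)
\]
are surjective. Descending induction now gives $H^{q+j}(\cZ_j)=0$ for $j\ge1$, and the case $j=0$ is the assertion.
\end{proof}

\subsection{A vanishing theorem for excess bundles}

The Kodaira--Akizuki--Nakano theorem \cite[Theorem 4.2.3]{PAG} states that for an ample line bundle $L$ on a smooth complex projective variety $Y$,
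\[
H^q(Y,\Omega^k_Y\otimes L)\ =\ 0\qquad\text{when }\ q+k>\dim Y .
\]
We bring it to bear on $E$ through a special case of the construction in \cite{Weyman}.

\begin{lemma}\label{Exterior}
Let $0\to A\to B\to C\to F\to0$ be an exact sequence of vector bundles on a complex variety, and let $m\ge0$. Then $\Lambda^mF$ has a finite resolution $\ldots\to R_1\to R_0\to\Lambda^mF\to0$ with
\[
R_s\ =\ \bigoplus_{2i+k=s}\Lambda^iA\otimes\Sym^kB\otimes\Lambda^{m-i-k}C .
\]
\end{lemma}

\begin{proof}
Consider the algebra $\Lambda A\otimes\Sym B\otimes\Lambda C$, with $A$ and $C$ odd and $B$ even. The maps $A\to B\to C\to0$ extend to an odd derivation. Its square is a derivation that kills the generators, and so is zero. The products of $m$ generators span the complex $R_\bullet$, and $R_0=\Lambda^mC$ maps naturally to $\Lambda^mF$.

Locally the given sequence splits, say $B=A\oplus Q$ and $C=Q\oplus F$. The algebra is then the tensor product of the Koszul complex $\Lambda A\otimes\Sym A$, the de Rham complex $\Sym Q\otimes\Lambda Q$, and $\Lambda F$. In characteristic zero, each of the first two factors is the direct sum of the constants and a contractible complex. So the homology is $\Lambda F$.
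\end{proof}

\begin{proof}[Proof of Proposition \ref{Vanishing}]
We treat each component $Y$ of $X$ separately, restricting all bundles to it. Let $n=\dim Y$ and $e=r-n$. The Euler sequence gives surjections $B=\OO_Y(1)^{r+1}\to T\PP^r|_Y\to N$. Writing $A$ for the kernel of the composition, and recalling that $E^*=U^*/N$, we have exact sequences
\begin{gather}
0\lra A\lra B\lra U^*\lra E^*\lra0, \label{Jacobian}\\
0\lra\OO_Y\lra A\lra TY\lra0. \label{Euler}
\end{gather}
Put $m=\operatorname{rank}E-j=p+1-e-j$, which we may assume is non-negative. Then
\[
\Lambda^jE=\Lambda^mE^*\otimes\det E,\qquad
\det E=\det U\otimes\det N=\det U\otimes\omega_Y(r+1).
\]
Apply Lemma \ref{Exterior} to \eqref{Jacobian}, tensor by $\det E\otimes\OO_Y(t)$, and use the identity $\Lambda^lU^*\otimes\det U=\Lambda^{p+1-l}U$. The result is a resolution of $\Lambda^jE\otimes\OO_Y(t)$ whose $s$-th term is
\[
G_s\ =\bigoplus_{2i+k=s}\omega_Y\otimes\Lambda^iA\otimes\Sym^kB\otimes\Lambda^{e+j+i+k}U\otimes\OO_Y(t+r+1).
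\]
By Lemma \ref{Chase}, applied to the augmented resolution, it is enough to show that $H^{q+s}(Y,G_s)=0$ for all $s\ge0$.

This is automatic if $q+s>n$. Otherwise
\[
e+j+i+k\ \le\ e+q+s\ \le\ r ,
\]
so the summands of $\Lambda^{e+j+i+k}U$ have degree at least $-(d_0+\ldots+d_{r-1})$. By the hypothesis on $t$, the bundle $G_s$ is therefore a direct sum of bundles $\omega_Y\otimes\Lambda^iA\otimes\OO_Y(\ell)$ with $\ell\ge1$ and $i\le s$. Since $\omega_Y\otimes\Lambda^iTY=\Omega_Y^{n-i}$, the sequence \eqref{Euler} yields
\[
0\lra\Omega_Y^{n-i+1}(\ell)\lra\omega_Y\otimes\Lambda^iA\otimes\OO_Y(\ell)\lra\Omega_Y^{n-i}(\ell)\lra0 .
\]
As $q+s>i$, Nakano vanishing kills $H^{q+s}$ of both outer terms.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Put $c=d_1+\ldots+d_r-r$. The degree $t$ part of $(J^a)^{\sat}$ is $H^0(\PP^r,\II^a(t))$, so Theorem \ref{Main} is the first assertion of the following statement. The second assertion, of which a sharper form for irreducible $X$ is in \cite{BEL}, is included to carry the induction.

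\begin{theorem}
If $a\ge1$ and $t\ge ad_0+c$, then
\[
H^0\big(\PP^r,\II^a(t)\big)=(J^a)_t\qquad\text{and}\qquad H^q\big(\PP^r,\II^a(t)\big)=0\ \text{ for } q>0 .
\]
\end{theorem}

\begin{proof}
Assume the statement for all smaller positive exponents. We claim that
\begin{equation}\label{Terms}
H^s\big(\PP^r,K^a_j(t)\big)=0\qquad\text{for }\ s\ge1\ \text{ and }\ 1\le j\le s+1 .
\end{equation}
If $j<a$, then $K^a_j(t)$ is a sum of sheaves $\II^{a-j}(t')$ with
\[
t'\ \ge\ t-jd_0\ \ge\ (a-j)d_0+c,
\]
and the induction hypothesis applies. If $j\ge a$, then $K^a_j(t)$ is a sum of line bundles, so only $s=r$ is in question. In that case $j\le r+1$. The line bundles then have degree at least $t-(d_0+\ldots+d_r)\ge-r$, so their $H^r$ vanishes. This proves \eqref{Terms}.

By Lemma \ref{Homology}, $\cH_0(K^a)=0$ and every other $\cH_j(K^a)$ is either $0$ or $\Lambda^jE$. Proposition \ref{Vanishing} and \eqref{Terms} thus verify the two hypotheses of Lemma \ref{Chase} for the complex $K^a(t)$ and every $q\ge0$. Hence the map
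\[
(f_0,\ldots,f_p)\,:\ \bigoplus_{i=0}^p H^q\big(\PP^r,\II^{a-1}(t-d_i)\big)\ \lra\ H^q\big(\PP^r,\II^a(t)\big)
\]
is surjective. For $q>0$ its source vanishes, by \eqref{Terms} with $j=1$. For $q=0$ its source is $\bigoplus_i(J^{a-1})_{t-d_i}$: this is clear if $a=1$, and holds by induction otherwise. Its image is therefore $(J^a)_t$, as required.
\end{proof}

\begin{remark}
The appeal to a vanishing theorem is natural, because Theorem \ref{Main} contains one. Suppose that $X$ is irreducible of dimension at least $2$ and codimension $e\ge1$, and that $p=e$. Then $E$ is the line bundle $\omega_X(r+1-d_0-\ldots-d_e)$, and it is the only homology of $K^1$. So the sheaf of boundaries $\cB_1\subseteq U$ is resolved by $0\to\Lambda^{e+1}U\to\ldots\to\Lambda^2U$. As $e\le r-2$, no twist of $\cB_1$ has $H^1$ or $H^2$. Writing $\cZ_1=\ker(U\to\II)$, we find
\[
(J^{\sat}/J)_t\ \cong\ H^1\big(\PP^r,\cZ_1(t)\big)\ \cong\ H^1\big(X,\omega_X(t+r+1-d_0-\ldots-d_e)\big).
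\]
For such $J$, the case $a=1$ of Theorem \ref{Main} is exactly Kodaira's statement that $H^1(X,\omega_X(\ell))=0$ for $\ell\ge1$.
\end{remark}

\end{document}
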